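# A mean-field model of stochastic map neurons with a proven error bound and a subpolynomial number of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a mean-field model for the population of noisy map neurons studied by Franović, Maslennikov, Bačić and Nekorkin, with the cubic nonlinearity continued linearly outside a fixed voltage window. The model evolves local moments and preserves positivity. Its error is controlled for every stimulus, including passages through the discontinuity of the map. At noise intensity $\sigma$, any accuracy $\sigma^\alpha$ over a prescribed horizon is reached with $\exp(C\sqrt{\ln(1/\sigma)})$ variables, whereas a grid at the resolution of the noise has of order $\sigma^{-2}$ cells. The reason is that the population always concentrates on few narrow clusters. Conversely, a closure with $D\le c\ln(1/\sigma)$ continuous variables errs by at least $\beta/[4(D+3)]$ for some bounded stimulus, where $\beta$ is the jump of the map. In particular, the error of the five-variable Gaussian closure does not vanish with the noise.

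---

Reduced descriptions of neural assemblies usually rest on a guess about the distribution of single-unit states. For the discontinuous map neuron of Ref. [2], Franović *et al.* [1] assumed a Gaussian distribution and obtained five equations for the means, variances and covariance. Their simulations show good agreement with the network in spiking, bursting and excitable regimes. They also show failures near noise-induced transitions and under some stimuli. No error estimate was given, and the validity of the closure was left to be judged numerically.

Related work leaves this problem open. Order-parameter expansions for strongly coupled noisy maps [3] require a smooth local map, as do the rigorous reductions of noisy FitzHugh–Nagumo populations [4]. Simulations of noisy logistic maps suggest that collective motion has dimension of order $\ln(1/\sigma)$ [5]. For piecewise contractions, which arise below, attractors of injective interval maps have dimension zero [6]. In the plane, however, the complexity can be exponential [7], and planar attractors need not be totally disconnected [8].

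Here we settle three issues. We (i) build a closure whose error can be made smaller than any power of $\sigma$, (ii) prove that it needs only $\sigma^{-o(1)}$ variables at all times, and (iii) prove that no fixed number of continuous variables suffices. We are not aware of earlier results of these kinds for this population.

Section I introduces the population and its thermodynamic limit. Section II gives the closure, the main theorem and the error analysis. Section III bounds the number of clusters. Section IV concerns the response to stimuli and contains the lower bound. Section V discusses the results, and the Appendix collects the remaining calculations.

## I. The population model and its thermodynamic limit

With the unit coupling strength used in Ref. [1] and a common stimulus $I_n$, the network reads

$$
\begin{aligned}
x_{i,n+1}&=X_n+I_n+f(x_{i,n})-y_{i,n}+\sigma\xi_{i,n+1},\\
y_{i,n+1}&=y_{i,n}+\epsilon(x_{i,n}-J).
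\end{aligned}\tag{1}
$$

Here $X_n=N^{-1}\sum_i x_{i,n}$, the $\xi_{i,n}$ are independent standard Gaussians, and $0<\sigma\le1/2$. In Ref. [1], $f(x)=G(x)-\beta H(x-d)$, where $G(x)=x(x-0.1)(1-x)$, $H$ is the step function, $d=0.45$ and $\epsilon=0.01$. We take $H(0)=1$.

A cubic map driven by Gaussian noise has rare runaway orbits that eventually dominate its moments; compare Ref. [9]. We therefore keep $G$ on the window $W=[-1/5,14/15]$ and continue it along its tangents outside. Call the result $g$. Since $G'(x)=91/300-3(x-11/30)^2$, we have $-\kappa\le g'\le0.304$ with $\kappa=0.66$. From now on

$$
f(x)=g(x)-\beta H(x-d)=-\kappa x+f_0(x),\tag{2}
$$

where $f_0$ is bounded. The modified and original networks coincide as long as all potentials stay in $W$.

Let $z_n=(\bar x_n,y_n)$ be the state of a neuron before the noise is added. The thermodynamic limit is

$$
x_n=\bar x_n+\sigma\xi_n,\qquad z_{n+1}=F_{h_n}(x_n,y_n),\qquad h_n=m_n+I_n,\tag{3}
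$$

where $m_n=Ex_n$ and

$$F_h(x,y)=\big(f(x)-y+h,\;y+\epsilon(x-J)\big).$$

We call $h_n$ the *drive*. The law of $z_n$ is $\mu_n$, and $\mu_0$ has bounded support. In the finite network the $z_{i,0}$ are independent with law $\mu_0$. Constants $C$ may change from line to line. In Secs. I–III they depend only on $\beta$ and on the diameter of the support of $\mu_0$.

We use the matrices and the norm

$$
A(s)=\begin{pmatrix}s&-1\\ \epsilon&1\end{pmatrix},\qquad \|(u,v)\|^2=(v+\epsilon u)^2+\epsilon u^2 .
$$

Note that $|u|\le10\|(u,v)\|$.

**Lemma 1.** *If $|s+\epsilon|\le0.95$, then $\|A(s)\|\le\lambda:=0.996$.*

The proof is in Appendix A. The difference $\delta_n=(u_n,v_n)$ between two neurons with the same drive obeys

$$
\delta_{n+1}=A(s_n)\delta_n-\beta\,[H(x_n-d)-H(x_n'-d)]\,(1,0)+\text{noise},\tag{4}
$$

where $s_n\in[-0.66,0.304]$ is a difference quotient of $g$. Two neurons thus approach each other unless the threshold $x=d$ separates them. In all cases their distance stays bounded in mean square, uniformly in time and in the drive.

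By (2), the means satisfy exactly

$$
(m_{n+1},m_{y,n+1})=A(1-\kappa)(m_n,m_{y,n})+\big(Ef_0(x_n)+I_n,\,-\epsilon J\big).\tag{5}
$$

Finally, let $L=\lceil\ln\sigma/\ln\lambda\rceil$, so that $\lambda^L\le\sigma$.

## II. Construction and accuracy of the mean-field model

Fix an integer horizon $T\ge1$ and an integer order $p\ge\ln(2L+2)$. Put $R=2\sqrt p$, so that $\Pr(|\xi|>R)\le e^{-2p}$.

Consider the lattice of nodes $q\in\frac{\sigma}{2}\mathbb Z\times\frac{\sigma}{2\sqrt T}\mathbb Z$. Let $(\zeta_1,\zeta_2)$ be the coordinates of $z-q$ in units of the lattice spacings. The functions $\chi_q=(1-|\zeta_1|)_+(1-|\zeta_2|)_+$ sum to one, and $\chi_q$ is supported in the box $B_q=\{|\zeta_1|,|\zeta_2|\le1\}$.

The variables of the model are the *local moments* of a probability measure $\nu_n$,

$$
M_{q,jk}(n)=\int\chi_q\,\zeta_1^j\zeta_2^k\,d\nu_n,\qquad j+k\le p.\tag{6}
$$

Only the *active* nodes, those with $M_{q,00}>0$, are stored. Starting from $\nu_0=\mu_0$, one time step has two parts.

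1. For each active node, choose a positive measure on $B_q$ with at most $(p+1)(p+2)/2$ atoms and with moments $M_{q,jk}(n)$. Let $\hat\nu_n$ be the sum of these measures and $(\hat m_n,\hat m_{y,n})$ its mean.
2. Draw $(\bar x,y)$ from $\hat\nu_n$ and put $\hat x_n=\bar x+\sigma\tilde\xi$, where $\tilde\xi$ is a standard Gaussian conditioned on $|\tilde\xi|\le R$. Let $\nu_{n+1}$ be the law of $F_{\hat m_n+I_n}(\hat x_n,y)$, and compute its moments (6).

Step 1 is possible by Tchakaloff's theorem [10]: a compactly supported positive measure shares its moments up to degree $p$ with a positive atomic measure on its support, with no more atoms than there are moments. Any fixed selection rule may be used. Step 2 requires only Gaussian integrals of piecewise polynomials, so the model is deterministic.

Closing moment equations by quadrature is due to McGraw [11], and doing so box by box follows the recombination method of Litterer and Lyons [12]. Our contribution is the analysis for a discontinuous map and the bound on the number of active nodes.

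We measure the error by

$$
\Delta_n=|\hat m_n-m_n|+|\hat m_{y,n}-m_{y,n}|,\qquad e_n=\sup_{|\varphi|\le1}|E\varphi(\hat x_n)-E\varphi(x_n)|.
$$

The second quantity controls the whole distribution of potentials, including the fraction above threshold.

**Theorem 1.** *For every $J$, every $\beta\ge0$ and every stimulus, the following hold.*

*(a) Accuracy. For $0\le n\le T$,*

$$
\Delta_n+e_n\le(C/\sigma)^{n+2}\,2^{-p}.\tag{7}
$$

*(b) Size. At every time $n\ge L$, and at every time if $\mu_0$ is a point mass, the model has at most*

$$
D_*=p^3\sqrt T\,\exp\!\big(C\sqrt{\ln(1/\sigma)}\big)\tag{8}
$$

*nonzero variables. Suppose in addition that $L\sigma\sqrt p\le1$ and that the stimulus is random, each $I_n$ having conditional density at most $\Lambda$ given the past. Then the expected number of nonzero variables is at most $C_\Lambda p^3\sqrt T$.*

*(c) Uniformity in time. At any time $n_0$ allowed in (b), the exact state $\mu_{n_0}$ can be replaced by at most $D_*$ local moments. Started from them, the model satisfies (7) over the next $T$ steps, with $n$ counted from $n_0$.*

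*(d) Finite networks. For all $n$, $\;(E|X_n-m_n|^2)^{1/2}\le(C/\sigma)^{n+1}N^{-1/2}$.*

An error $\sigma^\alpha$ over $T$ steps thus requires $p=O((T+\alpha)\ln(1/\sigma))$. The number of variables is then at most

$$(T+\alpha)^3\sqrt T\,\exp\!\big(C\sqrt{\ln(1/\sigma)}\big).$$

For random stimuli as in (b), and fixed $T$ and $\alpha$, its expectation is $O(\ln^3(1/\sigma))$.

We prove (a) now, (b) and (c) in Sec. III, and (d) in Appendix B. The first step shows that expectations depend smoothly on the initial state in spite of the jump. The Hermite expansion used for this is familiar from moment matching for Gaussian mixtures [13].

**Lemma 2.** *Fix a drive, times $k\le n$, and a Borel function $|\varphi|\le1$. Let $U_k(z)=E[\varphi(x_n)\mid z_k=z]$. Then $|\partial U_k/\partial\bar x|\le1/\sigma$. If $n-k\le T$, then on each box $B_q$ the function $U_k$ differs from a polynomial of degree at most $p$ by at most $2^{-p}$.*

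*Proof.* Given $z_k=(\bar x,y)$, the path $(x_k,\dots,x_n)$ determines the noise through

$$
\sigma\xi_k=x_k-\bar x,\qquad
\sigma\xi_{j+1}=x_{j+1}-f(x_j)-h_j+y+\epsilon\sum_{i=k}^{j-1}(x_i-J).
$$

The density of the path is proportional to $\exp(-|\xi|^2/2)$. Keep the path fixed and move the initial state from $z$ to $z+(u,v)$. This changes the vector $\xi$ to $\xi-\Theta$, where $\Theta=(u,-v,\dots,-v)/\sigma$. Hence

$$
U_k(z+(u,v))=E_z\big[\varphi(x_n)\,e^{\Theta\cdot\xi-|\Theta|^2/2}\big].
$$

Differentiating at $\Theta=0$ gives $|\partial U_k/\partial\bar x|\le E|\xi_k|/\sigma\le1/\sigma$.

Now take $z=q$ and expand the exponential in Hermite polynomials. The terms are orthogonal. The $j$th is a homogeneous polynomial of degree $j$ in $(u,v)$, with mean square $|\Theta|^{2j}/j!$. On $B_q$ we have $|\Theta|^2\le\frac14+\frac14$. The terms with $j>p$ therefore contribute at most $(\sum_{j>p}2^{-j}/j!)^{1/2}\le2^{-p}$. ∎

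*Proof of Theorem 1(a).* For later use, we allow $\nu_0$ and $\mu_0$ to differ by at most $\eta$, both in total variation and in their means.

Define $U_k$ with the exact drive $h_j=m_j+I_j$, so that $\int U_0\,d\mu_0=E\varphi(x_n)$. We follow the integral of $U_k$ through the steps of the model.

- Step 1 preserves the integrals of polynomials of degree at most $p$ for each measure $\chi_q\nu_k$. By Lemma 2, $\left|\int U_k\,d\hat\nu_k-\int U_k\,d\nu_k\right|\le2\cdot2^{-p}$.
- Step 2 differs from an exact step by the truncation of the noise and by the shift $\hat m_k-m_k$ in $\bar x$. Thus $\left|\int U_{k+1}\,d\nu_{k+1}-\int U_k\,d\hat\nu_k\right|\le2e^{-2p}+\Delta_k/\sigma$.
- At the final time, $\left|E\varphi(\hat x_n)-\int U_n\,d\hat\nu_n\right|\le2e^{-2p}$.

Summing these bounds gives

$$
e_n\le2\eta+4(n+1)2^{-p}+\sigma^{-1}\sum_{k<n}\Delta_k.\tag{9}
$$

Step 1 preserves means, and $\tilde\xi$ is symmetric. The model therefore satisfies (5) with $Ef_0(\hat x_n)$ in place of $Ef_0(x_n)$. Since $f_0$ is bounded, Lemma 1 gives

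$$
\Delta_n\le C\Big(\eta+\sum_{k<n}e_k\Big).\tag{10}
$$

Adding (9) and (10) and applying the discrete Gronwall inequality, we obtain

$$
\Delta_n+e_n\le(C/\sigma)^{n+1}(\eta+2^{-p}).\tag{11}
$$

The case $\eta=0$ proves (a). ∎

## III. Analysis of clustering

An *$r$-orbit* is a sequence $w_t=(x_t,y_t)$ with $\|w_{t+1}-F_{h_t}(w_t)\|\le r$. Consider any collection of $r$-orbits with a common drive, whose initial points form a set of diameter at most $\rho_0$. For $t\ge1$ put

$$
\rho_t=\lambda^t\rho_0+\frac{2r}{1-\lambda},
$$

so that $\lambda\rho_t+2r\le\rho_{t+1}$ for all $t\ge0$.

By (4), a cluster of diameter $\rho_t$ on one side of the threshold has diameter at most $\rho_{t+1}$ one step later. A cluster that straddles the threshold splits in two. Many clusters can straddle it at once, so their number could in principle double at every step. This is prevented by the fact that two passages through the threshold determine the state.

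**Lemma 3.** *Let $\tau<t$. Suppose that two $r$-orbits are on the same side of the threshold at each of the times $\tau,\dots,t-1$. Suppose also that both satisfy $|x_\tau-d|\le10\rho_\tau$ and $|x_t-d|\le10\rho_t$. Then $\|w_t-w_t'\|\le C\rho_t$.*

*Proof.* Between $\tau$ and $t$ the term with $\beta$ in (4) vanishes. Write the difference as $\delta^{(1)}+\delta^{(2)}$, where $\delta^{(1)}$ solves $\delta_{j+1}=A(s_j)\delta_j$ with initial value $(0,v_\tau)$. The rest starts from $(u_\tau,0)$ and absorbs the perturbations. By Lemma 1,

$$\|\delta_t^{(2)}\|\le C\lambda^{t-\tau}\rho_\tau+Cr\le C\rho_t.$$

If $v_\tau=0$ we are done. Otherwise, for $\delta^{(1)}$ the ratio $\omega=-u/v$ starts at zero and obeys

$$
\omega'=\frac{1+s\omega}{1-\epsilon\omega},\qquad v'=(1-\epsilon\omega)v.\tag{12}
$$

For $\omega\in[0,1.47]$ and $s\in[-0.66,0.304]$,

$$
0.029<1-0.66\cdot1.47\le\omega'\le\frac{1+0.304\cdot1.47}{1-0.0147}<1.47.\tag{13}
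$$

Hence $|v_t^{(1)}|\le35|u_t^{(1)}|$. Finally, $|u_t^{(1)}|\le|u_t|+|u_t^{(2)}|\le C\rho_t$. ∎

**Proposition 1.** *For every drive and every $t\le L$, the positions of the orbits at time $t$ are covered by at most $CL\,4^{\sqrt L}$ sets of diameter $\rho_t$.*

*Proof.* Put $\ell=\lceil\sqrt L\rceil$. We maintain a partition of the orbits into families whose positions at time $t$ have diameter at most $\rho_t$. Initially there is one family, which we count as a *root* and leave without a label.

A family is *cut* at time $t$ if it has members on both sides of the threshold. All its members then satisfy $|x_t-d|\le10\rho_t$. At each time we apply three rules.

1. A family that is not cut is kept, together with its label if it has one.
2. A cut family with no label, or with a label $\tau<t-\ell$, is split by the threshold. Both halves receive the label $t$.
3. The cut families with labels $\tau\ge t-\ell$ are dissolved. Their members are pooled and regrouped into new roots with label $t$, as follows.

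Sort the pooled orbits by their label $\tau$ and by their sides at times $\tau,\dots,t-1$. This gives fewer than $2^{\ell+1}$ classes. An orbit with label $\tau$ belonged to a cut family at time $\tau$, so Lemma 3 applies within each class. Each class therefore occupies a set of diameter at most $C\rho_t$. Divide it into boundedly many parts of diameter at most $\rho_t$, each on one side of the threshold. These parts are the new roots.

After these operations every family lies on one side of the threshold. Its diameter at time $t+1$ is then at most $\rho_{t+1}$, as required.

At most $1+CL2^{\ell}$ roots are created in total. Along any line of descent from a root, applications of rule 2 are more than $\ell$ steps apart. Each root thus has at most $2^{L/\ell+1}$ descendants at any time. The product of these two numbers is at most $CL\,4^{\sqrt L}$. ∎

*Proof of Theorem 1(b).* Every atom of $\hat\nu_{k+1}$ lies within $C\sigma$ of a point $F_{\hat m_k+I_k}(\bar x+\sigma\tilde\xi,y)$, where $(\bar x,y)$ is an atom of $\hat\nu_k$ and $|\tilde\xi|\le R$. Going back in time, every atom of $\hat\nu_n$ is the endpoint of an $r$-orbit with $r=C\sigma\sqrt p$.

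If $n\ge L$, then by (4) and Lemma 1 these orbits have diameter at most $C(1+r)$ at time $n-L$. Apply Proposition 1 from that time, noting that $\rho_L\le Cr$. If $n<L$ and $\mu_0$ is a point mass, apply it from time zero with $\rho_0\le Cr$.

In both cases the atoms lie in $CL4^{\sqrt L}$ sets of diameter $Cr$. Each such set meets at most $Cp\sqrt T$ boxes. Every active box contains an atom and carries at most $Cp^2$ variables. Since $L\le C\ln(1/\sigma)$, this proves (8).

For a random stimulus, use all $r$-orbits from the same initial set, and split every cut family without pooling. The positions of a family at time $t+1$ form a set determined by the past, translated by $(I_t,0)$. The conditional probability that the family is cut is therefore at most $10\Lambda\rho_{t+1}$. The expected number of families is at most

$$2\prod_{t\le L}(1+10\Lambda\rho_t)\le2\exp[C\Lambda(\rho_0+Lr)]\le C_\Lambda.$$

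Counting variables as before completes the proof. ∎

*Proof of Theorem 1(c).* Consider the event

$$
\mathcal G=\{|\xi_k|\le R+(n_0-L-k)_+\ \text{ for all }0\le k<n_0\}.
$$

A union bound gives $\Pr(\mathcal G^c)\le(L+1)e^{-2p}\le1/2$. Let $\nu$ be the law of $z_{n_0}$ conditioned on $\mathcal G$.

On $\mathcal G$ the neurons follow $r$-orbits during the last $\min(L,n_0)$ steps. If $n_0\ge L$, their positions at time $n_0-L$ have diameter at most $C(1+r)$ by (4). The count made in (b) shows that $\nu$ has at most $D_*$ nonzero local moments.

The variance of $z_{n_0}$ is bounded uniformly in $n_0$. By the Cauchy–Schwarz inequality, $\nu$ and $\mu_{n_0}$ differ in total variation and in mean by at most

$$\eta=C\Pr(\mathcal G^c)^{1/2}\le(C/\sigma)2^{-p}.$$

The constant in (11) does not depend on the initial laws, so (11) gives the claim. ∎

Proposition 1 holds for every drive, and so also for each realization of $X_n+I_n$. Thus *for every $N$ and every $n\ge L$, there are $\exp(C\sqrt{\ln(1/\sigma)})$ sets of diameter $C\sigma\sqrt p$, depending on the realization, whose union contains any given neuron with probability at least $1-(L+1)e^{-2p}$.*

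## IV. Limits on predicting the response to stimuli

We now ask whether some other closure could work with a fixed number of variables. Let $0<\beta\le0.4$ and $0\le J\le0.2$, and start the population at the equilibrium $z_0=(J,G(J))$. Constants in this section may depend on $\beta$ and $J$.

A *$D$-variable predictor* at time $n$ has two parts. The first is a continuous map $S$ from stimulus histories $(I_0,\dots,I_{n-1})$ to $\mathbb R^D$. The second is an arbitrary rule that predicts $m_{n+2}$ from $S$, $I_n$ and $I_{n+1}$. Every closure with $D$ variables and a continuous update is such a predictor.

**Theorem 2.** *There are constants $c,I_{\max}>0$ with the following property. For all sufficiently small $\sigma$ and every $D\le c\ln(1/\sigma)$, there is a time $n$ at which every $D$-variable predictor errs by at least*

$$
\frac{\beta}{4(D+3)}
$$

*for some stimulus bounded by $I_{\max}$. For fixed $D$ and sufficiently small $\sigma$, the same holds with the unmodified cubic $G$.*

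We use a train of pulses to store $K=D+2$ independent numbers in the masses of clusters. The Borsuk–Ulam theorem then produces two states that the predictor confuses. This use of the theorem comes from the theory of nonlinear widths [14].

*Proof.* We first prescribe the drive $h_n$. The stimulus $I_n=h_n-m_n$ then realizes it.

**The noiseless skeleton.** The difference $G(x)-G(x-\beta)$ is negative at the local minimum of $G$ and positive at $x=0.3$. Choose $x_*$ between these points with $G(x_*)=G(x_*-\beta)$. Since $G(x_*)<0.042<G(-0.15)$, we have $x_*-\beta>-0.15$.

Choose an integer $Q$ so large that $(1-0.029\epsilon)^{Q-1}\le1/2$ and

$$x_r:=\frac{QJ-d-x_*}{Q-2}\in[-0.05,0.25].$$

Define pulse times $t_j=jQ$ for $j\ge1$. Let the reference potential $x_n^0$ equal $J$ at time zero, $d$ at the times $t_j$, $x_*$ at the times $t_j+1$, and $x_r$ otherwise. Its average over a period is $J$, so the corresponding $y_n^0$ is bounded. The drive

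$$h_n^0=x_{n+1}^0-g(x_n^0)+y_n^0$$

is therefore bounded too.

For $1\le j\le K+1$, let $w^j$ be the noiseless orbit with drive $h^0$ in which the kick $-\beta$ is applied exactly at the times $t_j,\dots,t_K$. Thus $w^{K+1}$ is the reference orbit.

The difference $w^j-w^{j+1}$ vanishes up to time $t_j$ and equals $(-\beta,0)$ at time $t_j+1$. By the choice of $x_*$, it equals $(0,-\epsilon\beta)$ at time $t_j+2$. From then on it obeys (12) and (13). Denote it by $(u^j,v^j)$. At every later time up to $t_{K+1}$,

$$
u^j\ge\gamma:=0.029\,\epsilon\beta\,(0.985)^{(K+1)Q}.
$$

By the choice of $Q$, sums over the indices with $t_j+2\le n$ satisfy, at time $n$,

$$
\sum_j|v^j|\le2\epsilon\beta,\qquad\sum_j u^j\le3\epsilon\beta\le0.012.\tag{14}
$$

Between pulses, all skeleton potentials consequently lie in $[-0.15,0.312]$. At time $t_i$ they satisfy $d+0.012\ge x^1>\dots>x^i=d$, with gaps at least $\gamma$.

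**Storing masses.** Add $\sigma b_j$ to the drive at time $t_j-1$, for $1\le j\le K$, and restore the noise. Put

$$P_j=\Pr(x_{t_i}<d\text{ for all }i\le j),\qquad P_0=1.$$

For $\theta\in[-1,1]^K$ we choose $b_1,\dots,b_K$ successively so that

$$
P_j=1-\frac{j+\theta_j/3}{K+1}.\tag{15}
$$

Because of the fresh noise $\xi_{t_j}$, the probability $P_j$ decreases continuously and strictly from $P_{j-1}$ to zero as $b_j$ increases. Hence the solution is unique and depends continuously on $\theta$.

To bound it, put $R_*=\ln(1/\sigma)$. Call a neuron *good* if $|\xi_k|\le R_*$ for all $k\le t_{K+1}$. For small $\sigma$, the remaining neurons have probability at most $\sigma$.

We claim that $|b_j|\le R_*C_1^j$ for a suitable constant $C_1$. We also claim that a good neuron stays within $\sigma R_*C_1^{K+1}$ of $w^i$, where $t_i$ is the first pulse at which it is above threshold ($i=K+1$ if this happens at none of $t_1,\dots,t_K$). Choose $c$ so small that, for small $\sigma$,

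$$\sigma R_*C_1^{K+1}\le\sigma^{1/2},\qquad\gamma\ge\sigma^{1/4}.$$

Both claims follow by induction on $j$. While the kicks of a good neuron agree with those of its skeleton, Lemma 1 bounds its deviation, before $b_j$ is applied, by

$$C\sigma\Big(R_*+\sum_{i<j}|b_i|\Big)\le\tfrac12\sigma R_*C_1^j,$$

provided $C_1$ is large. This is much smaller than $\gamma$, so the kicks continue to agree. It also follows that $b_j=R_*C_1^j$ gives $P_j\le\sigma$, while $b_j=-R_*C_1^j$ gives $P_j\ge P_{j-1}-\sigma$. The target (15) lies strictly between these bounds, which proves the claims.

The drive is bounded. By (2) and Lemma 1, so are the second moments of the neuron. The stimulus is therefore bounded by a constant $I_{\max}$, and it depends continuously on $\theta$.

**Reading out a mass.** Take $n=t_{K+1}-1$. The map $\theta\mapsto(S,m_n)$ sends the boundary of $[-1,1]^{D+2}$ continuously into $\mathbb R^{D+1}$. By the Borsuk–Ulam theorem, it takes the same value at some pair $\pm\theta$. Choose $j$ with $|\theta_j|=1$.

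Since $m_n$ is the same in both cases, a single value of $I_n$ gives the same drive in both. Choose it so that the threshold lies midway between skeletons $j$ and $j+1$ at time $n+1$. Take $I_{n+1}=0$. These values are also bounded by a constant, which we include in $I_{\max}$. The predictor returns the same answer for both stimuli.

On the other hand, $m_{n+2}=E\psi(x_{n+1},y_{n+1})$, where

$$\psi(x,y)=x+g(x)-y-\beta H(x-d).$$

Let $\psi_i$ be the value of $\psi$ on the shifted skeleton $i$. We bound the contribution of neurons that are not good by the Cauchy–Schwarz inequality and sum by parts, obtaining

$$
m_{n+2}=\psi_1+\sum_{i=1}^KP_i(\psi_{i+1}-\psi_i)+O(\sigma^{1/2}).
$$

The step function contributes $\beta$ to the increment with $i=j$ and nothing to the others. By (14), the remaining parts of the increments have total absolute value at most $(1.304\cdot3+2)\epsilon\beta<0.06\beta$.

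Between $\theta$ and $-\theta$, each $P_i$ changes by at most $2/[3(K+1)]$, and $P_j$ changes by exactly this amount. The two values of $m_{n+2}$ therefore differ by at least

$$
\frac{2\cdot0.94\,\beta}{3(K+1)}-O(\sigma^{1/2})\ge\frac{\beta}{2(K+1)}.
$$

One of the two predictions errs by at least half of this, which is $\beta/[4(D+3)]$.

Finally, good neurons stay in $W$ up to time $n+1$. For fixed $D$ the number of steps is fixed, so the unmodified cubic also has moments of every order bounded uniformly in $\sigma$. The proof then applies to it without change. ∎

The Gaussian closure of Ref. [1] has $D=5$ and a continuous update wherever its variance is positive. Its worst-case error is thus at least $\beta/32$ for arbitrarily weak noise.

In Ref. [1] the term $\beta^2\,\mathrm{Var}\,H$ is discarded as a $1/N$ effect. Since $H^2=H$, it actually equals $\beta^2P(1-P)$, where $P$ is the fraction above threshold. Theorem 2 shows that neither restoring this term nor adding a fixed number of cumulants makes the error vanish.

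The two theorems bound the same quantity.

**Corollary.** *Fix $\alpha>0$. Let $D_{\min}(\sigma)$ be the least $D$ such that, at every time, some $D$-variable predictor has error at most $\sigma^\alpha$ for all stimuli bounded by $I_{\max}$. For small $\sigma$,*

$$
c\ln(1/\sigma)\le D_{\min}(\sigma)\le\exp\!\big(C_\alpha\sqrt{\ln(1/\sigma)}\big).
$$

*Proof.* The lower bound is Theorem 2. For the upper bound, use Theorem 1(c) with $T=2$ and $p=O((1+\alpha)\ln(1/\sigma))$.

The event $\mathcal G$ does not depend on the stimulus, and $x_k\ne d$ almost surely. By dominated convergence, the local moments of $\nu$ are continuous in the stimulus history. Only finitely many nodes can occur at a given time, and at most $D_*$ moments are nonzero.

Multiply the vector of moments by a Vandermonde matrix with $2\lceil D_*\rceil$ rows and distinct nodes. Any $2\lceil D_*\rceil$ of its columns are independent, so the product determines the moments. Its entries are the required continuous variables. ∎

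## V. Summary and discussion

We have replaced the Gaussian hypothesis of Ref. [1] by a closure with a proven error bound. The bound holds for spiking, bursting and chaotic dynamics alike, and for arbitrary stimuli. The number of variables is uniform in time and grows more slowly than any power of $1/\sigma$. Some growth is unavoidable, because the threshold lets a stimulus store information in the masses of clusters. This does not contradict the numerical agreement found in Ref. [1], since Theorem 2 concerns the worst case over bounded stimuli.

The results have three limitations.

1. Theorem 1 concerns the cubic continued linearly outside $W$. Appendix C widens this window under an additional condition.
2. Trajectories are tracked over a prescribed horizon, as must be expected in chaotic regimes. The horizon can be as long as $\exp\sqrt{\ln(1/\sigma)}$ without changing the form of the bound on the number of variables.
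3. The bounds are asymptotic. Since $L\approx250\ln(1/\sigma)$, Proposition 1 does not improve on a grid count at $\sigma=10^{-3}$. The model stores only active nodes and may be much smaller there, but we have not tested it numerically.

The true order of $D_{\min}$ between the two bounds of the Corollary remains open.

## Appendix

**A. Proof of Lemma 1.** Let $(u',v')=A(s)(u,v)$, and put $w=v+\epsilon u$ and $b=s+\epsilon$. Then $u'=bu-w$ and $v'+\epsilon u'=w+\epsilon u'$. Hence

$$
\begin{aligned}
\|(u',v')\|^2&=(1-\epsilon)w^2+\epsilon b^2u^2+\epsilon^2(bu-w)^2\\
&\le(1-\epsilon+2\epsilon^2)w^2+(1+2\epsilon)b^2\,\epsilon u^2 .
\end{aligned}
$$

For $|b|\le0.95$, the coefficients of $w^2$ and $\epsilon u^2$ are at most $0.9902<\lambda^2$.

**B. Proof of Theorem 1(d).** This is the standard telescoping argument for mean-field particle systems [15]. Take $U_k$ with the exact drive. Put $V_k=U_{k+1}\circ F_{h_k}$ for $k<n$, and $V_n=\varphi(x)$. Let $Z_k$ be the average of $V_k(x_{i,k},y_{i,k})$ over the network.

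The variable $Z_0$ has mean $E\varphi(x_n)$ and variance at most $1/N$. Given the network at time $k$, the variable $Z_{k+1}$ has variance at most $1/N$. By Lemma 2, its conditional mean differs from $Z_k$ by at most $|X_k-m_k|/\sigma$. Therefore

$$
\|Z_n-E\varphi(x_n)\|_{L^2}\le\frac{n+1}{\sqrt N}+\frac1\sigma\sum_{k<n}\|X_k-m_k\|_{L^2}.
$$

The network means obey (5) with the empirical average of $f_0$ and an additional noise of size $\sigma/\sqrt N$. Their initial error is $O(N^{-1/2})$. Taking $\varphi$ proportional to $f_0$ and applying Gronwall's inequality, as for (11), proves the claim.

**C. A wider window.** Let $g$ equal $G$ wherever $G'\ge-0.96$, an interval containing $[-0.28,1.01]$, and continue it linearly outside. Lemmas 1 and 2 and parts (a) and (d) of Theorem 1 are unchanged.

For $s\in[-0.96,0.304]$, the map (12) preserves the interval $[-0.42,1.47]$. It still gives $\omega'>0.029$ whenever $s\ge-0.66$. Lemma 3 thus requires only that both orbits have $x_{t-1}\in W$.

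For $r\le10^{-6}$, divide the initial set into boundedly many pieces of diameter $10^{-3}$. Cut families then lie in $0.4\le x\le0.5$. The bound (8) consequently persists, provided that no orbit of the model jumps in a single step from outside $W$ into $[0.4,0.5]$.

## References

1. I. Franović, O. V. Maslennikov, I. Bačić, and V. I. Nekorkin, *Mean-field dynamics of a population of stochastic map neurons*, arXiv:1703.01964 (2017).
2. M. Courbage, V. I. Nekorkin, and L. V. Vdovin, Chaos **17**, 043109 (2007).
3. S. De Monte, F. d'Ovidio, H. Chaté, and E. Mosekilde, Phys. Rev. Lett. **92**, 254101 (2004).
4. E. Luçon and C. Poquet, Ann. Appl. Probab. **31**, 561 (2021).
5. T. Shibata, T. Chawanya, and K. Kaneko, Phys. Rev. Lett. **82**, 4424 (1999); K. A. Takeuchi and H. Chaté, arXiv:1207.5571.
6. A. E. Calderón and E. Villar-Sepúlveda, arXiv:2309.09154.
7. B. Kruglikov and M. Rypdal, Discrete Contin. Dyn. Syst. **16**, 393 (2006).
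8. E. Catsigeras, P. Guiraud, A. Meyroneinc, and E. Ugalde, arXiv:1108.1501.
9. M. Hutzenthaler, A. Jentzen, and P. E. Kloeden, Proc. R. Soc. A **467**, 1563 (2011).
10. C. Bayer and J. Teichmann, Proc. Amer. Math. Soc. **134**, 3035 (2006).
11. R. McGraw, Aerosol Sci. Technol. **27**, 255 (1997).
12. C. Litterer and T. Lyons, Ann. Appl. Probab. **22**, 1301 (2012).
13. Y. Wu and P. Yang, Ann. Statist. **48**, 1981 (2020).
14. R. A. DeVore, R. Howard, and C. Micchelli, Manuscripta Math. **63**, 469 (1989).
15. P. Del Moral, *Feynman–Kac Formulae* (Springer, New York, 2004).
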